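\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{url}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Fl{\mathbb{F}_\ell}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\H{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\Gal{\mathrm{Gal}}
\def\ord{\mathrm{ord}}
\def\Sel{\mathrm{Sel}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathrm{SL}}
\def\ur{\mathrm{ur}}
\def\bmu{\boldsymbol{\mu}}

\title{A short construction of big fields that are not large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur and Rubin proved that uncountably many subfields of $\bar\Q$ are {\em big}
(their degree over $\Q$ is divisible by every positive integer) without being
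{\em large} (over each of them some smooth curve has a finite, nonempty set of
rational points).  We give a short proof of this theorem from textbook facts about
elliptic curves and class field theory.  It uses an elliptic curve of prime
discriminant $\pm q$, and towers of number fields in which $q$ stays unramified.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
A field $K$ is {\em large}, in the sense of Pop \cite{pop}, if no smooth curve over
$K$ has a finite, nonempty set of $K$-rational points.
\end{defn}

Largeness has strong consequences for the absolute Galois group of a field
\cite{pop}.  The field $\bar\Q$ is large and number fields are not, and one may ask
whether an algebraic extension of $\Q$ has to be large once its degree is
sufficiently divisible.

\begin{defn}
A subfield of $\bar\Q$ is {\em big} if every positive integer divides the degree of
some number field contained in it.
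\end{defn}

The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Mazur and Rubin, Theorem 1.3 of \cite{big}]
\label{main}
Uncountably many big fields fail to be large.
\end{thm}

In fact we will construct $2^{\aleph_0}$ pairwise non-isomorphic, totally real big
fields over which the elliptic curve $y^2+y=x^3+x^2-12x-21$ has no rational point
other than the origin.

As in \cite{big}, the fields are unions of towers of cyclic extensions of prime
degree $\ell$ in which an elliptic curve $E$ gains no points.  The proof in
\cite{big} controls each layer by a relative Selmer group, whose local conditions
and relation to ranks come from \cite{ds}.  It finds the layer by an existence
theorem for characters from \cite{kmr}, which has an exception at $\ell=2$.
It keeps the Galois action on the torsion of $E$ from shrinking by a theory of
``$\mathcal{L}$-towers'' and a specially constructed first layer.  We use none of
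this.  Taking $E$ to have discriminant $\pm q$ with $q$ prime, we replace it by three
observations.
\begin{itemize}
\item
As long as $q$ is unramified, the Galois image on every $E[\ell]$ contains
$\SL_2(\Fl)$, and all fibers of the N\'eron model are connected.  Nothing more has to be
carried through the induction, and no finite prime has to split
(Section \ref{curves}).
\item
A point of trace zero in a layer gives an explicit cocycle.  Reciprocity puts this
cocycle in the ordinary Selmer group, and reducing it modulo the ramified primes shows
that it is trivial (Section \ref{descent}).
\item
The ramified primes can be chosen to split completely in one Kummer extension, even
when $\ell=2$.  The character defining the layer can then be written down directly
(Section \ref{cyclic}).
\end{itemize}

\subsection*{Attributions}
The overall plan is due to Mazur and Rubin, as is the choice of curve.  So is the idea
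of ramifying at primes that detect the Selmer group and at primes with trivial local
cohomology (the ``critical'' and ``silent'' primes of \cite{ds}), and of applying
duality to them.  For $\ell=2$ they also allow a multiplicative prime with odd
discriminant valuation to be inert \cite[Proposition 3.5]{big}; here we do so for
every $\ell$.  Lemma \ref{image} is a standard argument in the manner of Serre
\cite{serre}, and Lemma \ref{cft} is an easy case of a theorem of Gras and Munnier
(see \cite[Chapter V, Corollary 2.4.2]{gras}).  We include proofs of both.

\section{Curves of prime discriminant}
\label{curves}

\begin{defn}
Write $\cS$ for the set of elliptic curves $E$ over $\Q$ such that
\begin{itemize}
\item
the minimal discriminant of $E$ is $\Delta=\pm q$ for a prime $q\ge5$,
\item
$E$ has no rational isogeny of prime degree.
\end{itemize}
\end{defn}

According to \cite{lmfdb}, the following two curves belong to $\cS$:
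$$
\begin{array}{llll}
67.a1: & y^2+y=x^3+x^2-12x-21, & \Delta=-67, & E(\Q)=0,\\
37.a1: & y^2+y=x^3-x, & \Delta=37, & E(\Q)\cong\Z.
\end{array}
$$

From now on fix $E\in\cS$, and with it $q$.  We write $G_K$ for the absolute Galois
group of a field $K$.  For a prime $\ell$, a {\em transvection} is a unipotent
automorphism $\tau\ne1$ of $E[\ell]\cong\Fl^2$.  The kernel and the image of $\tau-1$
are the same line, the {\em axis} of $\tau$.  Two transvections with different axes
generate $\SL_2(\Fl)$, since in a basis along the axes their powers are the elementary
matrices.

\begin{lem}
\label{image}
Suppose $K$ is a number field in which $q$ is unramified.  Then for every prime $\ell$
the image of $G_K$ in $\Aut(E[\ell])$ contains $\SL_2(\Fl)$.  In particular $E(K)$ is
torsion-free.
\end{lem}

\begin{proof}
Over the maximal unramified extension $\Q_q^\ur$ of $\Q_q$, the curve $E$ is a Tate
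curve whose parameter $t$ has valuation $\ord_q(\Delta)=1$ \cite[\S V.5]{silv2}.  Thus
$E[\ell]$ is generated by $\bmu_\ell$ and $t^{1/\ell}$ inside $\bar\Q_q^\times/t^\Z$.
The degree of $\Q_q^\ur(\bmu_\ell)/\Q_q^\ur$ is prime to $\ell$, so $t$ is not an
$\ell$-th power in $\Q_q^\ur(\bmu_\ell)$.  Hence some element $\tau$ of an inertia
group above $q$ fixes $\bmu_\ell$ and moves $t^{1/\ell}$, and so acts on $E[\ell]$ as a
transvection.

Since $E$ has no rational $\ell$-isogeny, some $G_\Q$-conjugate $\tau'$ of $\tau$ has a
different axis.  Since $q$ is unramified in $K$, the group $G_K$ contains all inertia
groups above $q$, so it contains both $\tau$ and $\tau'$.
\end{proof}

\section{Descent}
\label{descent}

In this section and the next, fix a prime $\ell$ and a number field $K$ in which $q$ is
unramified.  For a place $v$ of $K$, let
$$
\H_v:=\ker\bigl(H^1(K_v,E[\ell])\to H^1(K_v,E)\bigr)\cong E(K_v)/\ell E(K_v),
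$$
and let $c_v$ denote the localization at $v$ of a class $c\in H^1(K,E[\ell])$.  The
Selmer group
$$
\Sel:=\{c\in H^1(K,E[\ell]) : \text{$c_v\in\H_v$ for all $v$}\}
$$
is finite \cite[Theorem X.4.2]{silv}.  We will use three standard facts.

\begin{enumerate}
\item[(A)]
If $v$ is a finite place at which the special fiber of the N\'eron model is connected,
then $H^1(K_v^\ur/K_v,E(K_v^\ur))=0$ \cite[Proposition I.3.8]{milne}.  This applies to
{\em every} finite $v$, because either $E$ has good reduction at $v$ or
$\ord_v(\Delta)=1$.
\item[(B)]
If $v\nmid\ell q\infty$, then reduction maps $E[\ell]$ isomorphically onto the
$\ell$-torsion of the reduced curve, every cocycle with class in $\H_v$ vanishes on the
inertia group, and $\dim_{\Fl}\H_v=\dim_{\Fl}E(K_v)[\ell]$
(\cite[Chapters VII and VIII]{silv}, \cite[Lemma I.3.3]{milne}).
\item[(C)]
For every $v$, the subspace $\H_v$ is its own orthogonal complement under the local Tate
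pairing $\langle\;,\,\rangle_v$ on $H^1(K_v,E[\ell])$ \cite[I.3.4 and I.3.7]{milne}.
For $c,s\in H^1(K,E[\ell])$ we have $\sum_v\langle c_v,s_v\rangle_v=0$, because the
local invariants of a Brauer class of $K$ sum to zero \cite[Chapter VII]{cf}.
\end{enumerate}

\begin{prop}
\label{stable}
Suppose $L/K$ is a cyclic extension of degree $\ell$ in which all archimedean places
split, and let $T$ be the set of primes of $K$ that ramify in $L$.  If no prime in $T$
divides $\ell q$, and the localization map
\begin{equation}
\label{loc}
\Sel\longrightarrow\bigoplus_{v\in T}\H_v
\end{equation}
is bijective, then $E(L)=E(K)$.
\end{prop}

\begin{proof}
Since $q$ is unramified in $L$, Lemma \ref{image} and the Mordell--Weil theorem show
that $E(L)$ is free of finite rank.  Let $\sigma$ generate $\Gal(L/K)$, and put
$$
N:=1+\sigma+\cdots+\sigma^{\ell-1},\qquad M:=\{P\in E(L) : NP=0\}.
$$
It is enough to prove that $M=(1-\sigma)M$.  For then
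$M=(1-\sigma)^\ell M\subset\ell M$, so $M=0$, and $(1-\sigma)E(L)\subset M$ is zero too.

Fix $P\in M$.  Since $NP=0$, the formula $\xi(\sigma^i):=P+\sigma P+\cdots+\sigma^{i-1}P$
defines a cocycle $\xi:\Gal(L/K)\to M$, which we also view as a cocycle on $G_K$.
Let $Q:=\sum_{h\in\Gal(L/K)}\xi(h)\in M$.  Summing the relation
$\xi(gh)=\xi(g)+g\xi(h)$ over $h$ gives $Q=\ell\xi(g)+gQ$.  Therefore, if we choose
$R\in E(\bar K)$ with $\ell R=Q$, then
\begin{equation}
\label{cocycle}
c(g):=\xi(g)+gR-R
\end{equation}
is a cocycle on $G_K$ with values in $E[\ell]$.  We will show that its class is zero.

\medskip\noindent{\em Step 1: the class of $c$ lies in $\Sel$.}
The cocycles $c$ and $\xi$ have the same image in $H^1(K_v,E)$.  If $v\notin T$ this
image is zero: for archimedean $v$ because $v$ splits in $L$, and for finite $v$ by (A),
because $L$ embeds in $K_v^\ur$.  So $c_v\in\H_v$ for $v\notin T$.  Now (C) gives
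$$
\sum_{v\in T}\langle c_v,s_v\rangle_v=0\qquad\text{for all $s\in\Sel$.}
$$
As \eqref{loc} is surjective, it follows that $c_v\in\H_v^\perp=\H_v$ for $v\in T$ as
well.

\medskip\noindent{\em Step 2: $c_v=0$ for $v\in T$.}
Fix a place of $\bar K$ above $v$, with decomposition group $D$, and denote reduction at
this place by a bar.  Since $v$ is totally ramified in $L$, some element $g$ of the
inertia group restricts to $\sigma$.  Then $\overline{gR}=\bar R$, and $c(g)=0$ by
Step 1 and (B), so reducing \eqref{cocycle} gives $\bar P=0$.  Hence all the points
$\sigma^iP=g^iP$ reduce to zero, and so do $Q$ and all values of $\xi$.  In particular
$\ell\bar R=0$, so $\bar R=\bar x$ for some $x\in E[\ell]$.  For $h\in D$,
\eqref{cocycle} now shows that the $\ell$-torsion points $c(h)$ and $hx-x$ have the same
reduction.  By (B) they are equal, so $c_v=0$.

\medskip
As \eqref{loc} is injective, $c$ is a coboundary.  After changing $R$ by a point of
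$E[\ell]$ we may suppose that $c=0$, that is, $\xi(g)=R-gR$ for all $g\in G_K$.  Then
$R\in E(L)$ and $P=(1-\sigma)R$.  Finally $\ell NR=NQ=0$ and $E(L)$ is torsion-free, so
$R\in M$.
\end{proof}

\section{Cyclic extensions}
\label{cyclic}

We now construct extensions to which Proposition \ref{stable} applies.

\begin{defn}
Choose a finite set $S$ of places of $K$ that contains the archimedean places, contains
no prime above $q$, and whose primes generate the ideal class group.  Let $U$ be the
group of $S$-units, and put
$$
F:=K(\bmu_\ell,U^{1/\ell}),
$$
a finite solvable Galois extension of $K$.  Let $\P$ be the set of primes $v\notin S$
of $K$ that do not divide $\ell q$ and that split completely in $F$.
\end{defn}

\begin{lem}
\label{cft}
For every nonempty finite set $T\subset\P$ there is a cyclic extension $L/K$ of degree
$\ell$, split at the archimedean places, whose set of ramified primes is exactly $T$.
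\end{lem}

\begin{proof}
By the choice of $S$, the id\`ele class group of $K$ is
$$
\Bigl(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\O_v^\times\Bigr)\Big/U.
$$
If $v\in T$ then $\bmu_\ell\subset K_v$, so there is a continuous surjection
$\psi_v:\O_v^\times\to\Z/\ell\Z$.  It kills $U$, since the elements of $U$ are
$\ell$-th powers in $\O_v^\times$.  Thus $\sum_{v\in T}\psi_v$ is an id\`ele class
character of order $\ell$, trivial at the places in $S$ and ramified exactly at $T$.
Let $L$ be its class field \cite[Chapter VII]{cf}.
\end{proof}

\begin{lem}
\label{primes}
\begin{enumerate}
\item[(i)]
There are infinitely many $v\in\P$ with $\H_v=0$.
\item[(ii)]
For every nonzero $c\in\Sel$, there are infinitely many $v\in\P$ with
$\dim_{\Fl}\H_v=1$ and $c_v\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $G_F$ in $\Aut(E[\ell])$ contains $\SL_2(\Fl)$.  If $\ell\ne q$, this is
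Lemma \ref{image} for $F$, in which $q$ is unramified.  If $\ell=q$, it follows from
Lemma \ref{image} for $K$, because $F/K$ is solvable and $\SL_2(\Fl)$ is perfect for
$\ell\ge5$.  Since $\bmu_\ell\subset F$, the Weil pairing shows that the image equals
$\SL_2(\Fl)$.

Let $g\in G_F$, and let $K'$ be a finite Galois extension of $K$ containing
$F(E[\ell])$.  By the Chebotarev theorem, infinitely many primes $v$ of $K$ are
unramified in $K'$ and have $g|_{K'}$ as a Frobenius element.  All but finitely many of
them lie in $\P$, and for these (B) gives
$$
\dim_{\Fl}\H_v=\dim_{\Fl}\ker\bigl(g-1\mid E[\ell]\bigr).
$$
Taking $g$ to act as
$\bigl(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\bigr)$ proves (i).

For (ii), represent $c$ by a cocycle, and take $K'$ so large that this cocycle factors
through $\Gal(K'/K)$.  It suffices to find $g\in G_F$, acting as a transvection, with
$c(g)\notin(g-1)E[\ell]$, for then $c_v\ne0$ at the primes $v$ above.

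Suppose there is no such $g$.  Choose $g_1,g_2\in G_F$ acting as transvections with
different axes $W_1,W_2$.  The solutions $x\in E[\ell]$ of $c(g_i)=(g_i-1)x$ form a line
parallel to $W_i$, and these two lines meet.  So after subtracting a coboundary we have
$c(g_1)=c(g_2)=0$.  If $h\in G_F$ acts trivially on $E[\ell]$, then $hg_i$ acts as a
transvection with axis $W_i$, so $c(h)=c(hg_i)\in W_i$ for $i=1,2$, and therefore
$c(h)=0$.  These elements $h$ generate $G_F$ together with $g_1$ and $g_2$, so $c$
vanishes on $G_F$.  But $E(F)[\ell]=0$, so the restriction map
$H^1(K,E[\ell])\to H^1(F,E[\ell])$ is injective.  This contradicts $c\ne0$.
\end{proof}

\begin{prop}
\label{step}
Suppose $\Sigma$ is a finite set of rational primes.  Then there is a cyclic extension
$L/K$ of degree $\ell$ such that
\begin{enumerate}
\item[(i)]
$E(L)=E(K)$,
\item[(ii)]
all archimedean places split in $L/K$,
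\item[(iii)]
$L/K$ is ramified at some prime, but at no prime above $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the localization maps $\Sel\to\H_v\cong\Fl$, where $v$ runs through the primes
in $\P$ that do not lie above $\Sigma$ and have $\dim_{\Fl}\H_v=1$.  By Lemma
\ref{primes}(ii) their kernels have trivial intersection, so some of them form a basis
of the dual of $\Sel$.  Let $T$ consist of the corresponding primes, together with one
prime $v\in\P$ not above $\Sigma$ for which $\H_v=0$ (Lemma \ref{primes}(i)).  Then $T$
is nonempty and \eqref{loc} is bijective.  Take $L$ as in Lemma \ref{cft} and apply
Proposition \ref{stable}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{thm}
\label{tower}
Suppose $E\in\cS$, and $\ell_1,\ell_2,\ldots$ is any infinite sequence of primes.  Then
there are $2^{\aleph_0}$ pairwise non-isomorphic totally real fields $K_\infty$ such
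that
\begin{enumerate}
\item[(i)]
$K_\infty$ is the union of a tower $\Q=K_0\subset K_1\subset\cdots$ with $K_i/K_{i-1}$
cyclic of degree $\ell_i$,
\item[(ii)]
$E(K_\infty)=E(\Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
To each finite word $w$ in the letters $0$ and $1$ we attach a totally real number field
$K(w)$, unramified at $q$, with $E(K(w))=E(\Q)$.  We do this one word at a time, in order
of length, starting with $\Q$ for the empty word.  If $w$ has length $i\ge1$, let $w'$
be $w$ without its last letter.  Obtain $K(w)$ by applying Proposition \ref{step} to
$K(w')$ and $\ell_i$, where $\Sigma$ consists of $q$ and all primes that ramify in the
finitely many fields already constructed.

Let $B(w)$ be the set of rational primes above which $K(w)/K(w')$ ramifies.  By
Proposition \ref{step}(iii), the sets $B(w)$ are nonempty and pairwise disjoint.  For an
infinite word $\alpha$, the union of the fields $K(w)$ over the initial segments $w$ of
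$\alpha$ is totally real and satisfies (i) and (ii).  The set of primes that ramify in
this field is the union of the corresponding sets $B(w)$, and it determines $\alpha$.
So different words $\alpha$ give non-isomorphic fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{tower} to the curve $67.a1$ and a sequence in which each prime is
repeated infinitely often.  The resulting fields $K_\infty$ are big by (i).  By (ii) the
smooth curve $E$ has exactly one $K_\infty$-rational point, so none of them is large.
\end{proof}

\section{Additional remarks}

\begin{rem}
It matters that the primes above $q$ are only required to be unramified in $L/K$.  If we
forced them to split by putting them in $S$, then for $\ell=2$ we would have
$\sqrt{\Delta}\in F$, and no element of $G_F$ would act on $E[2]$ as a transvection.
\end{rem}

\begin{rem}
Theorem \ref{tower} takes the place of \cite[Theorem 4.7]{big}.  That result requires
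$\ell_1=2$, and it concerns a different set of curves, whose discriminants need not be
prime.  Both of the curves to which it is applied in \cite{big} belong to $\cS$.

In particular the application to Hilbert's Tenth Problem in \cite[Remark 5.3]{big} also
follows.  For the curve $37.a1$, Theorem \ref{tower} gives uncountably many totally real
big fields $K_\infty$ with $E(K_\infty)\cong\Z$.  By a theorem of Shlapentokh
\cite[Main Theorem A]{shl}, Hilbert's Tenth Problem is undecidable over the ring of
integers of each of them.
\end{rem}

\end{document}
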